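\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{goalconjecture}{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\rk}{\operatorname{rk}}
\title{Prime divisors of holonomic sequences:\\ multiplicative independence in every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

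\begin{abstract}
Let a sequence of algebraic numbers satisfy a linear recurrence of order $r$ with polynomial coefficients. We show that either it is eventually geometric on residue classes, or at least $N^{1/(r+2)-o(1)}$ of its first $N$ terms are multiplicatively independent. Thus the theorem of P\'olya and B\'ezivin holds with a power of $N$ in every order. Luca's earlier bound for the number of prime divisors has size $\log N$ and concerns second-order recurrences. If no subsequence along an arithmetic progression is hypergeometric, our bound holds for any $N^{1-\delta}$ of the first $N$ terms. When the characteristic roots have distinct absolute values, we improve the number of prime divisors to $N^{1-o(1)}$, again in every order. For example, the $n$th Ap\'ery number has a prime factor larger than $n^{1-\varepsilon}$ for almost all $n$. The main step is an almost linear lower bound for the projective height of consecutive terms, obtained from an interpolation determinant and a zero estimate.
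\end{abstract}

\section{Introduction}
How many primes does it take to factor the first $N$ terms of a recurrence sequence? Let $u=(u_n)_{n\ge0}$ be a sequence in a number field $K\subset\C$ satisfying
\begin{equation}\label{eq:rec}
 p_r(n)u_{n+r}+\cdots+p_1(n)u_{n+1}+p_0(n)u_n=0\qquad(n\ge n_*),
\end{equation}
where $p_i\in\cO_K[z]$ and $p_0(n)p_r(n)\ne0$ for $n\ge n_*$. Such sequences are called \emph{holonomic}, or P-recursive. For a set $\cS$ of indices, let $\omega_u(\cS)$ be the number of prime ideals of $K$ occurring in the nonzero terms $u_n$, $n\in\cS$. Let $\rk_u(\cS)$ be the largest number of multiplicatively independent terms among them. By Dirichlet's unit theorem,
\[
 \rk_u(\cS)\le\omega_u(\cS)+[K:\Q],
\]
so a lower bound for the rank is the stronger statement.

The size of the terms says nothing about these quantities. An integer solution of \eqref{eq:rec} may grow exponentially or faster, and a single prime already supplies enough integers of that size. The recurrence must therefore be used. When its coefficients are constant, it can be read as a unit equation. The bound of Evertse--Schlickewei--Schmidt \cite{ESS} for the number of solutions is exponential in the rank, so this approach leads to estimates of size $\log N$. With polynomial coefficients there is a further obstacle: the equation changes with $n$, and its coefficients bring in new primes.

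\subsection{Motivation from P\'olya's theorem}
Call $u$ \emph{hypergeometric} if $u_{n+1}=\rho(n)u_n$ for all large $n$, with $\rho$ a rational function, and \emph{geometric} if $\rho$ can be taken constant. Eventually zero sequences have both properties. We say that $u$ has one of these properties \emph{piecewise} if, for some $m\ge1$, all the sequences $(u_{mn+a})_n$, $0\le a<m$, have it.

A piecewise geometric sequence involves finitely many primes. P\'olya \cite{Polya} proved the converse for rational sequences with constant coefficients, and B\'ezivin \cite{Bezivin} extended it to holonomic sequences. There are now dynamical and multivariate versions \cite{BCH,BS}. These theorems show that $\omega_u([1,N])$ tends to infinity outside the piecewise geometric case, and they raise the question of how fast it does so.

The question applies to the Taylor coefficients of algebraic functions and to binomial sums such as the Ap\'ery numbers
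\[
 a_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2 .
\]
Such sequences usually have no product formula. Moreover, their recurrences often degenerate modulo every prime, which prevents a direct use of periodicity.

\subsection{Previous work and the second-order case}
For non-degenerate integer sequences with constant coefficients, Shparlinski \cite{Shp85,Shp87} obtained lower bounds for $\omega_u([1,N])$ of size at least $N/\log N$. Murty--S\'eguin--Stewart \cite{MSS} give a linear bound for binary recurrences. A lower bound for the number of primes does not, by itself, bound the rank.

For polynomial coefficients, Luca \cite{Luca} proved that $\omega_u([1,N])\gg\log N$ for rational sequences of order two which do not eventually satisfy a binary recurrence with constant coefficients. Luca--Shparlinski \cite{LS} showed that the largest prime factor of $a_n$ exceeds a power of $\log n$ for almost all $n$. We know of no published bound by a power of $N$ for general holonomic sequences.

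Heights of holonomic sequences have been studied by Bell, Chen, Nguyen and Zannier \cite{BNZ1,BNZ2,BCNZ}. Their results concern the height of the terms themselves. That height does not distinguish a geometric sequence from one with many prime divisors. We need instead the projective height of a block of consecutive terms, and we need it to be large for almost every $n$.

\subsection{The goal, the main result, and a companion result}
The terms $\binom{2n}n$, $n\le N$, involve only primes up to $2N$. The strongest general statement one can hope for is therefore the following.

\begin{goalconjecture}\label{conj}
If $u$ is not piecewise geometric, then $\omega_u([1,N])\gg N/\log N$.
\end{goalconjecture}

We do not prove Conjecture~\ref{conj}. Our main result gives a power of $N$ for every sequence that it covers, and does so for the rank.

\begin{maintheorem}\label{thm:A}
Let $u$ satisfy \eqref{eq:rec}, and suppose that $u$ is not piecewise geometric. For every $\varepsilon>0$ and all sufficiently large $N$,
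\[
 \rk_u([1,N])\ge N^{1/(r+2)-\varepsilon}.
\]
\end{maintheorem}

No assumption is made on characteristic roots, singularities, or denominators. Away from the hypergeometric case, the independent terms can be found in any sufficiently large set of indices.

\begin{theorem}[Subset form of Theorem~\ref{thm:A}]\label{thm:subset}
Let $u$ satisfy \eqref{eq:rec}, and suppose that no subsequence $(u_{mn+a})_n$ is hypergeometric. For every $\varepsilon>0$ there is $\delta>0$ such that, for all sufficiently large $N$, every set $\cS\subset[1,N]$ of at least $N^{1-\delta}$ integers satisfies
\[
 \rk_u(\cS)\ge N^{1/(r+2)-\varepsilon}.
\]
\end{theorem}

Some hypothesis of this kind is needed, as one sees by taking $u_n=n$ and letting $\cS$ consist of smooth numbers.

The companion result reaches the exponent of Conjecture~\ref{conj}. Say that \eqref{eq:rec} has \emph{separated roots} if the limits $\lim_{n\to\infty}p_i(n)/p_r(n)$ are finite, and the polynomial of degree $r$ with these coefficients has $r$ roots of distinct absolute values.

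\begin{theorem}[Separated roots]\label{thm:sep}
Let $u$ satisfy a recurrence \eqref{eq:rec} with separated roots, and suppose that $u$ is not piecewise hypergeometric. For every $\varepsilon>0$ there is $\delta>0$ such that, for all sufficiently large $N$, every set $\cS\subset[1,N]$ of at least $N^{1-\delta}$ integers satisfies
\[
 \omega_u(\cS)\ge N^{1-\varepsilon}.
\]
\end{theorem}

Piecewise hypergeometric sequences satisfy Conjecture~\ref{conj} by Lemma~\ref{lem:hyper}. So the conjecture holds with $N^{1-o(1)}$ in place of $N/\log N$ for all recurrences with separated roots.

\begin{corollary}\label{cor:P}
Let $K=\Q$ and $\varepsilon>0$. Under the hypotheses of Theorem~\ref{thm:subset} there is $\delta>0$ such that, for all but $O(N^{1-\delta})$ integers $n\le N$, the term $u_n$ is nonzero and its numerator or denominator has a prime factor larger than $n^{1/(r+2)-\varepsilon}$. Under the hypotheses of Theorem~\ref{thm:sep} the same holds with $n^{1-\varepsilon}$.
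\end{corollary}

Indeed, one applies the theorems to the set of exceptional $n\le N$. Ap\'ery's recurrence has characteristic roots $17\pm12\sqrt2$, and $a_{n+m}/a_n\to(17+12\sqrt2)^m$. This limit is irrational, so $(a_n)$ is not piecewise hypergeometric. Hence $a_n$ has a prime factor larger than $n^{1-\varepsilon}$ for almost all $n$. The same is true of $a_n+1$, which satisfies a third-order recurrence with the additional characteristic root $1$.

The proofs compare two estimates for the height of the projective point $(u_n:\cdots:u_{n+r-1})$. Section~\ref{sec:stable} contains the algebraic preparation. Section~\ref{sec:height} shows that this height is almost always at least $n^{1-\varepsilon}$. Section~\ref{sec:rank} bounds it above in terms of the rank, and proves Theorems~\ref{thm:A} and~\ref{thm:subset}. Section~\ref{sec:sep} proves Theorem~\ref{thm:sep}, and Section~\ref{sec:limits} describes what remains open. Throughout, $C$ denotes a positive constant which may change from line to line. It may depend on $u$, on the recurrence, on $K$ and on $\varepsilon$.

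\section{Stable sequences and local estimates}\label{sec:stable}
Put $U_n=(u_n,\ldots,u_{n+r-1})^{\mathsf T}$. The recurrence reads $U_{n+1}=T(n)U_n$, where $T\in\mathrm{GL}_r(K(z))$ is a companion matrix with determinant $\pm p_0/p_r$. Unless $u$ is eventually zero, $U_n\ne0$ for all $n\ge n_*$. Let $c_j(z)$ be the first row of
\[
 T_j(z)=T(z+j-1)\cdots T(z),
\]
so that $u_{n+j}=c_j(n)U_n$. With $\pi_j(z)=\prod_{0\le i<j}p_r(z+i)$, the row $\pi_jc_j$ has entries in $\cO_K[z]$ of degree at most $Cj$. For a set $J$ of $r$ nonnegative integers define
\[
 D_J(z)=\det\bigl(\pi_j(z)c_j(z)\bigr)_{j\in J}\in\cO_K[z].
\]

\subsection{Passing to residue classes}
We identify two complex sequences if they agree for all large $n$. The resulting ring of germs contains $\C(z)$, and the shift $(\sigma f)(n)=f(n+1)$ is an automorphism of it. Let $V(u)$ be the $\C(z)$-span of the germs $\sigma^ju$, $j\ge0$, and let $R(u)$ be the $\C(z)$-algebra they generate.

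The \emph{order} of $u$ is $\dim V(u)$. It is the least $r$ for which $u$ satisfies a recurrence \eqref{eq:rec}. Here we use that a relation over $\C$ descends to $K$ by linear algebra, and that a relation with $p_0=0$ can be shortened. Order at most one means hypergeometric. Since $p_0\ne0$, the shift acts bijectively on $V(u)$ and on the Noetherian ring $R(u)$.

Call a sequence $u$ of order $r$ \emph{stable} if
\begin{enumerate}
\item[(S1)] $R(u)$ is a domain, and no nonzero element of it vanishes on an infinite arithmetic progression;
\item[(S2)] for every $d\ge1$, the germs $u,\sigma^du,\ldots,\sigma^{(r-1)d}u$ form a basis of $V(u)$.
\end{enumerate}
For a stable sequence we always take \eqref{eq:rec} of minimal order. A stable sequence of order at least two has no hypergeometric subsequence $(u_{dn+a})_n$: by (S1), such a subsequence would make $u$ and $\sigma^du$ dependent, contrary to (S2).

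The next two lemmas are variants of standard facts in the Galois theory of difference equations \cite{vdPS}.

\begin{lemma}\label{lem:stable}
For every holonomic $u$ there is $m\ge1$ such that all the sequences $(u_{mn+a})_n$, $0\le a<m$, are stable. Their orders are at most the order of $u$.
\end{lemma}
\begin{proof}
For an infinite progression $P$, let $I(P)\subset R(u)$ be the ideal of germs vanishing at all large $n\in P$. Choose $P$ with $I=I(P)$ maximal among these ideals, and let $m_0$ be its difference. Then $I(P')=I$ for every progression $P'\subset P$.

We claim that $I$ is prime. It is radical and invariant under $\sigma^{m_0}$. Hence its minimal primes $\mathfrak p_1,\ldots,\mathfrak p_s$ are all fixed by $\sigma^{m_1}$ for some multiple $m_1$ of $m_0$. Choose a finite generating set $G_i$ for each $\mathfrak p_i$. All products $g_1\cdots g_s$ with $g_i\in G_i$ lie in $I$. So at each large $n\in P$ some set $G_i$ vanishes entirely. The elements of $\sigma^{m_1}G_i$ are $R(u)$-linear combinations of those of $G_i$. If $n$ is large enough, $G_i$ therefore vanishes on $P'=\{n,n+m_1,n+2m_1,\ldots\}$. Thus $\mathfrak p_i\subset I(P')=I$, which proves the claim.

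Since $I(P+j)=\sigma^{-j}I(P)$, the same conclusions hold for every residue class modulo $m_0$. For $v=(u_{m_0n+a})_n$, the ring $R(v)$ is a subring of the quotient of $R(u)$ by the ideal of the class $a$. Hence $v$ satisfies (S1).

Let $o(d)$ be the dimension of the span of the germs $\sigma^{di}v$, $i\ge0$. By (S1), restriction to a residue class modulo $d$ is injective on $R(v)$. So each $v'=(v_{dn+b})_n$ satisfies (S1) and has order $o(d)$, and the germs $\sigma^{d'i}v'$, $i\ge0$, span a space of dimension $o(dd')\le o(d)$. If $d$ minimizes $o$, equality holds for every $d'$, and $v'$ satisfies (S2). A multiple of a minimizer is again a minimizer, so one $d$ serves for all $a$. Take $m=m_0d$. Restriction to a progression cannot increase the order.
\end{proof}

\begin{lemma}\label{lem:transc}
Let $u$ be stable of order at least two, and let $F\in\C[z,X_0,X_1]$ be nonzero and homogeneous in $X_0,X_1$. Then $F(n,u_n,u_{n+1})$ does not vanish on an infinite arithmetic progression.
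\end{lemma}
\begin{proof}
Otherwise $F(z,u,\sigma u)=0$ by (S1), so $\sigma u/u$ is algebraic over $\C(z)$. The algebraic closure of $\C(z)$ in the fraction field of $R(u)$ is a finite extension, and $\sigma$ acts on it. Its set of branch points in $\C$ is finite and invariant under $z\mapsto z+1$, hence empty. As $\C$ is simply connected, the extension is trivial. Thus $\sigma u/u\in\C(z)$, and $u$ has order one.
\end{proof}

\subsection{Boundedly many shifts always span}
The following lemma uses Skolem's $p$-adic method, in the form developed by Bell \cite{Bell} and Poonen \cite{Poonen}. Bell--Burris--Yeats \cite{BBY} apply this method to holonomic sequences whose recurrence stays nonsingular modulo a prime. We avoid that restriction by moving the variable to a transcendental $p$-adic point.

\begin{lemma}\label{lem:span}
Let $u$ be stable of order $r\ge1$. There is an integer $\Lambda$ such that every set of $\Lambda$ nonnegative integers contains an $r$-element subset $J$ for which the polynomial $D_J$ is nonzero.
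\end{lemma}
\begin{proof}
Choose an odd prime $p$, unramified in $K$, and a prime $\mathfrak p\mid p$ modulo which $p_0p_r$ is a nonzero polynomial. Let $E$ be a finite unramified extension of $K_{\mathfrak p}$, with ring of integers $\cO$, whose residue field has more than $p\deg(p_0p_r)$ elements. There is $\zeta\in\cO$, transcendental over $\Q$, such that $(p_0p_r)(\zeta+i)$ is a unit for every $i\in\Z$.

Let $\cO\langle y\rangle$ be the ring of power series whose coefficients tend to zero. The matrix $T(\zeta+i+py)$ lies in $\mathrm{GL}_r(\cO\langle y\rangle)$. Its reduction modulo $p$ is constant in $y$ and depends only on $i$ modulo $p$. So there is a multiple $m$ of $p^2$ with $T_m(\zeta+py)\equiv\mathrm{Id}\pmod p$. The operator
\[
 (\tau f)(y)=f(y+m/p)\,T_m(\zeta+py)
\]
on row vectors in $\cO\langle y\rangle^r$ is then congruent to the identity modulo $p$.

Fix $0\le a<m$ and put $f(y)=c_a(\zeta+py)$. From $c_{j+m}(z)=c_j(z+m)T_m(z)$ we get
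\[
 c_{a+mn}(\zeta)=(\tau^nf)(0)=\sum_{k\ge0}\binom nk\bigl((\tau-1)^kf\bigr)(0).
\]
Since $p^k/k!\to0$ in $E$, the $r$ entries of this row are power series in $n$ with coefficients tending to zero. They are linearly independent over $E$. Indeed, $c_a,c_{a+m},\ldots,c_{a+(r-1)m}$ are independent over $K(z)$ by (S2), and $\zeta$ is transcendental.

In the $E$-span of these series, the elements with coefficients in $\cO$ form a finitely generated $\cO$-module. Their reductions modulo $p$ are therefore polynomials of bounded degree. By Strassman's theorem, a nonzero element of the span has at most $\Lambda_a$ zeros in $\Z_p$, with $\Lambda_a$ independent of the element. Consequently a hyperplane of $E^r$ contains $c_j(\zeta)$ for at most $\sum_a\Lambda_a$ values of $j$. Take $\Lambda=1+\sum_a\Lambda_a$.
\end{proof}

\subsection{Heights and proximity}
For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value on $\Q$, let $\|\cdot\|_v$ be the maximum norm, and put $d_v=[K_v:\Q_v]/[K:\Q]$. Suppose that $u$ is not eventually zero, and define
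\[
 h(U_n)=\sum_vd_v\log\|U_n\|_v,\qquad
 \lambda_v(n)=\log\frac{\|U_n\|_v}{|u_n|_v}\in[0,\infty].
\]
By the product formula, $h(U_n)=\sum_vd_v\lambda_v(n)$ whenever $u_n\ne0$. The next lemma requires neither stability nor minimality of the recurrence.

\begin{lemma}\label{lem:local}
Let $n$ be large and $1\le M\le n$.
\begin{enumerate}
\item There are numbers $e_v\ge0$ with $\sum_vd_ve_v\le CM\log n$ such that
\[
 \bigl|\log\|U_{n+j}\|_v-\log\|U_n\|_v\bigr|\le e_v\qquad(0\le j\le M).
\]
\item If $J\subset[0,M]$ and $D_J(n)\ne0$, then
\[
 \sum_vd_v\min_{j\in J}\lambda_v(n+j)\le CM\log n.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For the first assertion take
\[
 e_v=\sum_{0\le i<M}\bigl(\log^+\|T(n+i)\|_v+\log^+\|T(n+i)^{-1}\|_v\bigr),
\]
increased by $M\log r$ at the archimedean places. The entries of $T^{\pm1}$ are fixed rational functions, so their values at $n+i$ have height $O(\log n)$.

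For the second, let $B$ be the matrix with rows $\pi_j(n)c_j(n)$, $j\in J$. Its entries and the numbers $\pi_j(n)$ are algebraic integers with conjugates at most $n^{CM}$. The identity
\[
 D_J(n)\,U_n=\operatorname{adj}(B)\,\bigl(\pi_j(n)u_{n+j}\bigr)_{j\in J}
\]
shows that $\min_{j\in J}\lambda_v(n+j)\le e_v-\log|D_J(n)|_v$ at the finite places. The same holds at the archimedean places with an additional term $CM\log n$. Now sum over $v$ and use the product formula.
\end{proof}

In particular, for large $n$,
\begin{equation}\label{eq:lip}
 |h(U_{n+j})-h(U_n)|\le Cj\log n\quad(0\le j\le n),\qquad h(U_n)\le Cn\log n.
\end{equation}

\section{An almost linear lower bound for the height}\label{sec:height}

\begin{theorem}\label{thm:height}
Let $u$ satisfy \eqref{eq:rec}, and suppose that $u$ is not piecewise hypergeometric. For every $\varepsilon>0$ there is $\delta>0$ such that, for all sufficiently large $N$,
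\[
 \#\{n\in[N,2N):h(U_n)\le N^{1-\varepsilon}\}\le N^{1-\delta}.
\]
\end{theorem}

It suffices to treat a stable sequence of order $r\ge2$. Indeed, one of the subsequences $u'=(u_{mn+a})_n$ of Lemma~\ref{lem:stable} has order at least two. Its vector $U'_n$ is obtained from $U_{mn+a}$ by a fixed matrix of rational functions, so $h(U'_n)\le h(U_{mn+a})+C\log n$. By \eqref{eq:lip}, the theorem for $u'$ with $\varepsilon/2$ implies the theorem for $u$, after decreasing $\delta$.

For the rest of this section $u$ is stable of order $r\ge2$, $\varepsilon\le1/2$, and $N$ is large. Absolute values without a subscript refer to the place $v_0$ given by $K\subset\C$. Put
\[
 \alpha=\frac{\varepsilon}{10r+20},\qquad Q=N^\alpha,\qquad
 R=\lfloor NQ^{-6r-6}\rfloor,\qquad Z=\lfloor RQ^{-4}\rfloor,\qquad G=Z/Q.
\]
Then $Q\le N^{1/80}$ and $G\ge N^{1-0.6\varepsilon}$.

We shall show that on most intervals of length $R$, after removal of an exponential factor, $u$ has very small differences along a progression of step at most $Q$. An interpolation determinant, as in \cite{BP,Laurent}, then places the points of small height on an algebraic hypersurface. A zero estimate shows that this is impossible.

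\subsection{Freezing the coefficients}
Let $m\in[N/2,3N]$ be an integer and let $s$ be real. Put
\begin{equation}\label{eq:frozen}
 w_n=e^{-sn}u_n,\qquad
 \chi(\sigma)=\frac{\sum_ip_i(m)e^{si}\sigma^i}{\max_i|p_i(m)e^{si}|}.
\end{equation}
The polynomial $\chi$ has degree $r$ and nonzero constant term, and its largest coefficient has modulus one. The constants below do not depend on $m$ or $s$.

\begin{lemma}\label{lem:annih}
For $|n-m|\le5R$ and $0\le k\le2Z$,
\begin{align}
 |(\chi w)_n|&\le C\frac RN\max_{0\le i\le r}|w_{n+i}|,\label{eq:one}\\
 |(\chi^kw)_n|&\le(CQ^{-3r-3})^k\max_{0\le i\le rk}|w_{n+i}|.\label{eq:many}
\end{align}
\end{lemma}
\begin{proof}
Write $x=n-m$. The recurrence says that $\chi w=\mathcal Ew$, where
\[
 \mathcal E=\frac{\sum_i\bigl(p_i(m)-p_i(m+x)\bigr)e^{si}\sigma^i}{\max_i|p_i(m)e^{si}|}.
\]
For $a\ge1$ the coefficient of $x^a\sigma^i$ in $\mathcal E$ is $O(N^{-a})$, and for $a=0$ it is zero. This gives \eqref{eq:one}.

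Put $H=NQ^{-3r-3}$, and give the operator $\sum c_{a,i}x^a\sigma^i$ the norm $\sum|c_{a,i}|H^a$. Then $\mathcal E$ has norm at most $CH/N$. Define $\mathcal E_0=1$ and
\[
 \mathcal E_{k+1}=(\chi\mathcal E_k-\mathcal E_k\chi)+\mathcal E_k\mathcal E.
\]
By induction $\chi^kw=\mathcal E_kw$. The operator $\mathcal E_k$ has degree at most $Ck$ in $x$ and at most $rk$ in $\sigma$, and both degrees are less than $H$ when $k\le2Z$.

We have $\sigma^ix^a=(x+i)^a\sigma^i$ and $(H+r)^a-H^a\le C(a/H)H^a$ for $a\le H$. So the commutator has norm at most $CZ/H$ times that of $\mathcal E_k$. In the product $\mathcal E_k\mathcal E$, the variable $x$ in $\mathcal E$ is shifted by at most $H$, which multiplies the norm of $\mathcal E$ by at most a constant. Each step therefore multiplies the norm by at most $C(Z/H+H/N)\le CQ^{-3r-3}$. Since $5R\le H$, this proves \eqref{eq:many}.
\end{proof}

For a Laurent polynomial in $\sigma$ with constant coefficients, let $\|\cdot\|_1$ denote the sum of the moduli of its coefficients. This norm is submultiplicative.

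\begin{lemma}\label{lem:average}
For every integer $L\ge1$ there are Laurent polynomials $\Gamma,B$, with exponents in $[-rL,rL]$, such that
\[
 1=\Gamma\chi+B,\qquad\|\Gamma\|_1\le(2L)^r,
\]
and the following hold.
\begin{enumerate}
\item If every root $\mu$ of $\chi$ satisfies $\bigl|\log|\mu|\bigr|\ge\gamma>0$, then $\|B\|_1\le2^r/(\gamma L)$.
\item If $L=\lceil Q^3\rceil$, there is an integer $1\le q\le Q$ with $\|(\sigma^q-1)B\|_1\le CQ^{-1/r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each root $\mu$, counted with multiplicity, put $S_\mu=\mu^{-1}\sigma$ if $|\mu|\ge1$, and $S_\mu=\mu\sigma^{-1}$ otherwise. Define
\[
 B_\mu=\frac1L\sum_{i=1}^LS_\mu^i,\qquad B=1-\prod_\mu(1-B_\mu).
\]
The factor $1-B_\mu$ is $1-S_\mu$ times a polynomial in $S_\mu$ of degree less than $L$ and norm at most $L$. Also $\chi=c\,\sigma^t\prod_\mu(1-S_\mu)$, where $t$ is the number of roots inside the unit circle and $|c|$ is the Mahler measure of $\chi$. Since $|c|\ge2^{-r}$, this gives $\Gamma$.

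We have $\|B_\mu\|_1\le1$, and $B$ is a signed sum of fewer than $2^r$ nonempty products of the $B_\mu$. So it suffices to estimate each $B_\mu$. If $\bigl|\log|\mu|\bigr|\ge\gamma$, then $\|B_\mu\|_1\le1/(\gamma L)$. This proves the first assertion.

For the second, Dirichlet's approximation theorem gives $1\le q\le Q$ such that $q\arg\mu$ is within $CQ^{-1/r}$ of $2\pi\Z$ for every root $\mu$. If $\bigl|\log|\mu|\bigr|\ge Q^{-2}$, then $\|B_\mu\|_1\le1/Q$. Otherwise write $S_\mu=\beta\sigma^{\pm1}$. Then $|1-\beta^q|\le CQ^{-1/r}$, and by telescoping
\[
 \|(\sigma^q-1)B_\mu\|_1\le\|(S_\mu^q-1)B_\mu\|_1+|1-\beta^q|\le\frac{2q}L+CQ^{-1/r}.\qedhere
\]
\end{proof}

\subsection{Regular growth on most intervals}
Put $\varphi(n)=\log\|U_n\|$. By Lemma~\ref{lem:local}, $|\varphi(n+1)-\varphi(n)|\le C\log N$ in the range under consideration. Let $m_i=N+iR$.

\begin{lemma}\label{lem:affine}
For all but $O(Q^{-1/2}N/R)$ indices $0\le i<N/R$ there is an affine function $\ell$, of slope $O(\log N)$, such that
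\[
 |\varphi(n)-\ell(n)|\le G\qquad(|n-m_i|\le2R).
\]
\end{lemma}
\begin{proof}
We first show that $\varphi$ is nearly convex. More precisely, let $N/2\le n_1<n_2\le3N$ with $n_2-n_1\le4R$. We claim that on $[n_1,n_2]$ the function $\varphi$ exceeds its chord by at most $\Theta=C_0RQ^{-6}$, for a suitable constant $C_0$.

Let $s_0=O(\log N)$ be the slope of the chord, and put $\gamma=Q^{-6}$. Take $m=n_1$ in \eqref{eq:frozen}. Changing $s$ translates the logarithms of the moduli of the $r$ roots of $\chi$. We can therefore choose $s=s_0+O(\gamma)$ so that all these logarithms are at least $\gamma$ in absolute value. Let $L=\lceil2^{r+2}/\gamma\rceil$. Apply the identity of Lemma~\ref{lem:average} to $w$ and use \eqref{eq:one}. For $n_1+(r+1)L\le n\le n_2-(r+1)L$ we obtain
\[
 |w_n|\le\Bigl(\frac14+C\frac{L^rR}N\Bigr)\max_{|j|\le(r+1)L}|w_{n+j}|
 \le\frac12\max_{|j|\le(r+1)L}|w_{n+j}|.
\]
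The maximum of $|w|$ on $[n_1,n_2+r-1]$ is positive, so it is attained within $(r+1)L$ of $n_1$ or $n_2$. Hence, for $n\in[n_1,n_2]$,
\[
 \varphi(n)-sn\le\max\{\varphi(n_1)-sn_1,\ \varphi(n_2)-sn_2\}+CL\log N.
\]
Replacing $s$ by $s_0$ costs $O(\gamma R)$. Since $L\log N\le\gamma R$, the claim follows.

Now put $b_i=\varphi(m_{i-2})+\varphi(m_{i+2})-2\varphi(m_i)$. The claim gives $b_i\ge-2\Theta$. The sum of the $b_i$ over $0\le i<N/R$ telescopes to $O(R\log N)$, which is $O(\Theta N/R)$. So $b_i\le\Theta Q^{1/2}$ for all but $O(Q^{-1/2}N/R)$ indices.

For an index with $b_i\le\Theta Q^{1/2}$, let $\ell$ be the chord of $\varphi$ over $[m_{i-2},m_{i+2}]$, and put $\psi=\varphi-\ell$. Then $\psi\le\Theta$ on this interval, and $\psi(m_i)\ge-\Theta Q^{1/2}$. For $m_i<n\le m_{i+2}$, the claim applied to $[m_{i-2},n]$ gives $\psi(m_i)\le t\psi(n)+\Theta$ with some $t\in[1/2,1]$. The same holds for $n<m_i$ by symmetry. Thus $|\psi|\le4\Theta Q^{1/2}\le G$.
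\end{proof}

\subsection{A zero estimate}
The following is a difference analogue of Shidlovskii's lemma \cite{Shid}. What matters is that the bound is linear in the degree $A$.

\begin{lemma}\label{lem:zero}
Fix $b\ge1$ and put $D=\binom{b+r-1}b$. There is a constant $C_b$ with the following property. Let $q\ge1$, and let $F\in\C[z,X_0,X_1]$ be nonzero, homogeneous of degree $b$ in $X_0,X_1$, and of degree less than $A$ in $z$. Put $F_n=F(n,u_n,u_{n+1})$. Then at most $DA+C_bq$ integers $n\ge n_*$ satisfy
\begin{equation}\label{eq:run}
 F_n=F_{n+q}=\cdots=F_{n+(D-1)q}=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathbf m_n$ be the column of the $D$ monomials of degree $b$ in the entries of $U_n$. Then $p_r(n)^b\mathbf m_{n+1}=\Psi(n)\mathbf m_n$ for a fixed polynomial matrix $\Psi$. Also $F_n=f(n)\mathbf m_n$ for a nonzero polynomial row $f$. For a row $g$ over $\C(z)$ put
\[
 (\tau g)(z)=g(z+q)\Psi(z+q-1)\cdots\Psi(z).
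\]
Then $(\tau^if)(n)\mathbf m_n$ equals $F_{n+iq}$ times a nonzero number.

Let $t\le D$ be maximal such that $f,\tau f,\ldots,\tau^{t-1}f$ are independent over $\C(z)$. Their span is stable under $\tau$, so it contains every $\tau^if$. These $t$ rows have a nonzero $t\times t$ minor, of degree at most $DA+C_bq$.

Suppose that $n$ satisfies \eqref{eq:run} and is not a root of this minor. Then every $(\tau^if)(n)$ is a linear combination of $f(n),\ldots,(\tau^{t-1}f)(n)$, and so it annihilates $\mathbf m_n$. Hence $F_{n+iq}=0$ for all $i\ge0$, contrary to Lemma~\ref{lem:transc}.
\end{proof}

\subsection{The interpolation determinant}
\begin{proof}[Proof of Theorem~\ref{thm:height}]
Put $\eta=Q^{-1/(4r)}$, and suppose that the set
\[
 \mathcal H=\{n\in[N,2N):h(U_n)\le N^{1-\varepsilon}\}
\]
has more than $\eta N$ elements. We derive a contradiction for large $N$, which proves the stable case with $\delta=\alpha/(4r)$.

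\emph{A progression with small differences.}
The intervals $[m_i,m_{i+1})$ with $i$ exceptional in Lemma~\ref{lem:affine} contain $o(\eta N)$ integers. So there is a non-exceptional $m=m_i$ such that $[m,m+R)$ contains at least $\eta R/4$ elements of $\mathcal H$. Let $\ell$ be the corresponding affine function and $s$ its slope. Use this $m$ and $s$ in \eqref{eq:frozen}, and rescale $w$ by a constant so that $w_n=e^{-\ell(n)}u_n$. Then $|w_n|\le e^G$ for $|n-m|\le2R$.

Take $L=\lceil Q^3\rceil$ and $q$ as in Lemma~\ref{lem:average}. Multiplying the identity of that lemma by $\sigma^q-1$ gives
\[
 \sigma^q-1=\Gamma'\chi+B',\qquad\|\Gamma'\|_1\le CQ^{3r},\qquad\|B'\|_1\le CQ^{-1/r}.
\]
Raise this to a power $k\le2Z$, expand by the binomial theorem, and apply \eqref{eq:many}. All shifts that occur have length $O(ZQ^3)=o(R)$. Therefore
\begin{equation}\label{eq:smooth}
 \bigl|\bigl((\sigma^q-1)^kw\bigr)_n\bigr|\le e^Gg^k\qquad(|n-m|\le3R/2,\ \ 0\le k\le2Z),
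\end{equation}
where $g=CQ^{-1/r}$ with $C\ge1$.

The interval $[m,m+R)$ is covered by at most $2R/Z$ progressions of step $q$ and length $Z$ starting in it. One of them, say $n_j=n_0+qj$ with $0\le j<Z$, contains at least $\eta Z/8$ elements of $\mathcal H$. For $0\le j\le2Z$ put
\[
 x_j=e^{-\ell(n_j)}u_{n_j}=w_{n_j},\qquad y_j=e^{-\ell(n_j)}u_{n_j+1}=e^sw_{n_j+1}.
\]
Let $\nabla$ be the forward difference in $j$. By \eqref{eq:smooth}, $|\nabla^kx_j|$ and $|\nabla^ky_j|$ are at most $e^{2G}g^k$ when $j+k\le2Z$.

\emph{The matrix.}
Fix an integer $b\ge4r(4+3[K:\Q])/\alpha$, let $D$ be as in Lemma~\ref{lem:zero}, and put
\[
 A=\Bigl\lfloor\frac{\eta Z}{16D}\Bigr\rfloor,\qquad\nu=A(b+1),\qquad
 \mathcal J=\{j+i:0\le j<Z,\ n_j\in\mathcal H,\ 0\le i<D\}.
\]
Note that $G=o(A)$ and $q=o(A)$. By \eqref{eq:lip}, $h(U_{n_j})\le G$ for every $j\in\mathcal J$. Consider the matrix
\begin{equation}\label{eq:matrix}
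 \bigl(j^a\,u_{n_j}^{\,i}\,u_{n_j+1}^{\,b-i}\bigr),
\end{equation}
with rows indexed by $j\in\mathcal J$ and with $\nu$ columns indexed by $0\le a<A$, $0\le i\le b$. We show that its rank is less than $\nu$. Suppose that the rows $j_1,\ldots,j_\nu$ have determinant $\Delta\ne0$, and put
\[
 E_v=\frac1\nu\Bigl(\log|\Delta|_v-b\sum_{l=1}^\nu\log\|U_{n_{j_l}}\|_v\Bigr).
\]
The product formula gives
\begin{equation}\label{eq:liouville}
 \sum_vd_vE_v\ge-bG.
\end{equation}
Expanding the determinant gives $E_v\le0$ at the finite places, and $E_v\le2A\log N$ at the archimedean places.

\emph{The estimate at $v_0$.}
Let $f(j)=j^ax_j^iy_j^{b-i}$. By the Leibniz rule for differences, the $k$th differences of $x_j^iy_j^{b-i}$ are at most $e^{2bG}(bg)^k$. The $k$th difference of $j^a$ at $0$ is at most $2^k(2Z)^A$, and it vanishes for $k\ge A$. Since $bg\le1$, a second application of the Leibniz rule gives
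\[
 |\nabla^kf(0)|\le3^k(2Z)^Ae^{2bG}(bg)^{k-A}\qquad(0\le k\le2Z).
\]
With $t=A/(2Z)$ we also have $\binom jk\le t^{-k}(1+t)^{2Z}\le t^{-k}e^A$ for $j\le2Z$. The product of these two bounds is at most $N^{2A}\kappa^k$, where
\[
 \kappa=3bg/t\le Q^{-1/(2r)}.
\]
Apply the Cauchy--Binet formula to Newton's expansion $f(j)=\sum_{k\le2Z}\binom jk\nabla^kf(0)$. It gives
\[
 |\Delta|\prod_{l=1}^\nu e^{-b\ell(n_{j_l})}
 \le(\nu!)^2N^{2A\nu}\sum_{0\le k_1<\cdots<k_\nu}\kappa^{k_1+\cdots+k_\nu}
 \le(\nu!)^2\,2^\nu N^{2A\nu}\kappa^{\nu(\nu-1)/2}.
\]
We have $\ell\le\varphi+G$ at the points $n_{j_l}$, and $\nu-1\ge Ab$. Hence
\[
 E_{v_0}\le\Bigl(4-\frac{b\alpha}{4r}\Bigr)A\log N\le-3[K:\Q]\,A\log N.
\]
As $d_{v_0}\ge1/[K:\Q]$, it follows that $\sum_vd_vE_v\le-A\log N$. This contradicts \eqref{eq:liouville}.

\emph{Conclusion.}
The columns of \eqref{eq:matrix} are therefore dependent. Substituting $j=(z-n_0)/q$ in a linear relation between them gives a nonzero polynomial $F$ as in Lemma~\ref{lem:zero}, with $F_{n_j}=0$ for all $j\in\mathcal J$. So \eqref{eq:run} holds for at least $\eta Z/8\ge2DA$ integers. Since $q=o(A)$, this contradicts Lemma~\ref{lem:zero}.
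\end{proof}

\section{From heights to multiplicative independence}\label{sec:rank}
Let $u$ be stable of order $r\ge2$, and let $\Lambda$ be as in Lemma~\ref{lem:span}. Call $n$ \emph{$M$-regular} if $D_J(n)\ne0$ for every $r$-element set $J\subset[0,M)$ for which $D_J$ is not the zero polynomial. There are at most $M^r$ such polynomials, each of degree at most $CM$. So at most $CM^{r+1}$ integers fail to be $M$-regular.

\begin{proposition}\label{prop:rank}
Let $n$ be large and $M$-regular, with $M\le n$. Suppose that a set $\cT\subset[n,n+M)$ of integers satisfies $\rk_u(\cT)\le k$ and $\#\cT\ge\Lambda(k+3)$. Then
\[
 h(U_n)\le C(k+1)M^{r+1}\log n.
\]
\end{proposition}
\begin{proof}
Put
\[
 \delta_v=\sum_J\min_{j\in J}\lambda_v(n+j),
\]
where $J$ runs over the $r$-element subsets of $[0,M)$ with $D_J\ne0$. By Lemma~\ref{lem:local}, $\sum_vd_v\delta_v\le CM^{r+1}\log n$. By Lemma~\ref{lem:span}, for each place $v$ fewer than $\Lambda$ indices $t\in\cT$ have $\lambda_v(t)>\delta_v$. In particular, fewer than $\Lambda$ of the terms $u_t$ vanish. Discard those indices, and to each remaining $t$ attach the real vector
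\[
 a(t)=\bigl(\log\|U_n\|_v-\log|u_t|_v\bigr)_v .
\]
These vectors span a space of dimension at most $k+1$. With $e_v$ as in Lemma~\ref{lem:local}, we have $|a_v(t)-\lambda_v(t)|\le e_v$.

Every finite set of real vectors contains a basis of its span in which all its elements have coordinates in $[-1,1]$. As in Auerbach's lemma, one takes a basis of maximal volume and uses Cramer's rule. Choose such a basis, remove it, and repeat $\Lambda$ times. This gives disjoint sets $\cT_1,\ldots,\cT_\Lambda$ of at most $k+1$ indices each, and at least one index $t^*$ is left over. For every $i$, the vector $a(t^*)$ is a linear combination of the $a(t)$, $t\in\cT_i$, with coefficients in $[-1,1]$.

Given a place $v$, some $\cT_i$ contains no index with $\lambda_v(t)>\delta_v$. Using that set we obtain
\[
 |a_v(t^*)|\le(k+1)(\delta_v+e_v).
\]
By the product formula $h(U_n)=\sum_vd_va_v(t^*)$, and the result follows.
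\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
Put $\theta=1/(r+2)$. We may assume $\varepsilon<\theta$. Let $\delta\le\varepsilon/20$ be small, and suppose that $\#\cS\ge N^{1-\delta}$ and $\rk_u(\cS)\le k=\lceil N^{\theta-\varepsilon}\rceil$.

All the stable subsequences of Lemma~\ref{lem:stable} have order between $2$ and $r$. For one of them, say $u'=(u_{mn+a})_n$, and for some integer $X\le N$, the set
\[
 \cS'=\{n\in[X,2X):mn+a\in\cS\}
\]
has at least $N^{1-2\delta}$ elements. Thus $X\ge N^{1-2\delta}$, $\#\cS'\ge X^{1-2\delta}$, and $k\le X^{\theta-\varepsilon/2}$. Put $M=\lceil kX^{3\delta}\rceil$. Since $r\ge2$,
\[
 M^{r+2}\log X=o(X^{1-\varepsilon}).
\]

Cover $[X,2X)$ by consecutive intervals of length $M$. Those containing fewer than $\Lambda(k+3)$ elements of $\cS'$ account for $O(X^{1-3\delta})$ elements. Those whose left endpoint is not $M$-regular for $u'$ account for $O(M^{r+2})$ elements. So the other intervals contain at least $X^{1-2\delta}/2$ elements of $\cS'$. By Proposition~\ref{prop:rank} and \eqref{eq:lip}, each such element $n$ satisfies
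\[
 h(U'_n)\le CM^{r+2}\log X\le X^{1-\varepsilon}.
\]
If $\delta$ is small enough and $N$ is large, this contradicts Theorem~\ref{thm:height}.
\end{proof}

The hypergeometric case can be treated directly.

\begin{lemma}\label{lem:hyper}
If $u$ is hypergeometric but not geometric, then $\rk_u([1,N])\gg N/\log N$.
\end{lemma}
\begin{proof}
For large $n$ we have $u_n\ne0$ and $u_{n+1}/u_n=\rho(n)$, with $\rho$ nonconstant. After enlarging $K$, write $\rho=c\prod_i(z-\alpha_i)^{k_i}$, with distinct $\alpha_i\in K$ and nonzero integers $k_i$. By Chebotarev's theorem, $\gg X/\log X$ primes $p\in(X/2,X]$ split completely in $K$. Choose a prime $\mathfrak p$ above each of them, and form the matrix of valuations $\operatorname{ord}_{\mathfrak p}\rho(n)$, with columns $X<n\le2X$.

For large $X$, the $\alpha_i$ are $\mathfrak p$-integral, and $c$ and the differences $\alpha_i-\alpha_j$ ($i\ne j$) are $\mathfrak p$-units. So an entry is nonzero exactly when $n\equiv\alpha_i\pmod{\mathfrak p}$ for some $i$. Each row therefore has at least one and at most $C$ nonzero entries. Each column has at most $C$ nonzero entries, because $\rho(n)$ has height $O(\log X)$. A greedy choice gives $\gg X/\log X$ rows with disjoint supports. Hence the numbers $\rho(n)$ generate a group of rank $\gg X/\log X$. Take $X=\lfloor(N-1)/2\rfloor$.
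\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
One of the stable subsequences of Lemma~\ref{lem:stable} is not geometric. If it has order one, apply Lemma~\ref{lem:hyper}. Otherwise its order lies between $2$ and $r$, and it has no hypergeometric subsequence along a progression. Apply Theorem~\ref{thm:subset} to it, with $\varepsilon/2$ and with $\cS$ a full interval.
\end{proof}

\section{Separated roots and the exponent one}\label{sec:sep}
The loss in the exponent of Theorem~\ref{thm:A} comes from the number of polynomials $D_J$ and from their possible integer roots. With separated roots, Lemma~\ref{lem:span} has an analogue that holds at every integer.

\begin{lemma}\label{lem:perron}
If \eqref{eq:rec} has separated roots, there is an integer $\Lambda\ge2$ such that every nonzero complex solution on $n\ge n_*$ has fewer than $\Lambda$ zeros.
\end{lemma}
\begin{proof}
Let $\mu_1,\ldots,\mu_r$ be the characteristic roots, ordered by decreasing modulus. By the Poincar\'e--Perron theorem \cite[Section~8.2]{Elaydi}, there is a basis $f_1,\ldots,f_r$ of solutions with $f_i(n+1)/f_i(n)\to\mu_i$. So there are $n_1$ and $c>1$ such that, for $n\ge n_1$ and $i<j$, the quotient $|f_i(n)/f_j(n)|$ is finite, nonzero, and grows by a factor at least $c$ at each step.

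At a zero $n\ge n_1$ of a nonzero solution $\sum_i\beta_if_i$, the two largest summands are nonzero and their moduli are within a factor $r$ of each other. For each pair $i<j$ this happens for a number of $n$ bounded independently of the $\beta_i$.
\end{proof}

We now bound the total contribution of each place, following the approach used for constant coefficients in \cite{Shp85,Shp87,MSS}.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $S$ consist of the archimedean places and the primes counted by $\omega_u(\cS)$. Let $\delta\le\varepsilon/10$ be small. Some interval $[X,2X)$, with $N^{1-2\delta}\le X\le N$, contains at least $X^{1-2\delta}$ elements of $\cS$. By Theorem~\ref{thm:height} and Lemma~\ref{lem:perron}, there is a set $\cT\subset\cS\cap[X,2X)$ such that
\[
 \#\cT\ge\tfrac12X^{1-2\delta},\qquad\Lambda\mid\#\cT,\qquad
 u_n\ne0\ \text{ and }\ h(U_n)\ge X^{1-\varepsilon/2}\quad(n\in\cT).
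\]

Let $\mathcal C\subset\cT$ have $\Lambda$ elements, least element $n$, and diameter $M$. By Lemma~\ref{lem:perron}, the rows $c_j(n)$ with $n+j\in\mathcal C$ have no common nonzero null vector. So $D_J(n)\ne0$ for some $J\subset\mathcal C-n$, and Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:block}
 \sum_vd_v\min_{t\in\mathcal C}\lambda_v(t)\le CM\log X.
\end{equation}

First consider the places outside $S$. Divide $\cT$ into consecutive groups of $\Lambda$ elements. For $v\notin S$ and $t\in\cT$ we have $\lambda_v(t)=\log\|U_t\|_v$. On a group of diameter $M$ this varies by at most $2e_v$, with $e_v$ as in Lemma~\ref{lem:local}. By \eqref{eq:block}, every $t$ in the group satisfies $\sum_{v\notin S}d_v\lambda_v(t)\le CM\log X$. The diameters add up to at most $X$, so
\[
 \sum_{t\in\cT}\sum_{v\notin S}d_v\lambda_v(t)\le CX\log X.
\]

Now fix $v\in S$, and let $1\le i\le\#\cT/\Lambda$. Among the $i\Lambda$ indices with the largest values of $\lambda_v$, some $\Lambda$ have diameter at most $X/i$. By \eqref{eq:block}, the $(i\Lambda)$th largest value is at most $C(X/i)\log X$. All values are at most $CX\log X$, by \eqref{eq:lip}. Summing over $i$ gives
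\[
 \sum_{t\in\cT}\lambda_v(t)\le CX(\log X)^2.
\]

Adding the contributions of all places, we find
\[
 \tfrac12X^{2-2\delta-\varepsilon/2}\le\sum_{t\in\cT}h(U_t)\le C\,\#S\,X(\log X)^2.
\]
Hence $\#S\ge N^{1-4\delta-\varepsilon/2-o(1)}$, and so $\omega_u(\cS)\ge N^{1-\varepsilon}$ for large $N$.
\end{proof}

\section{Limitations and open questions}\label{sec:limits}

\paragraph{What is proved.}
Theorem~\ref{thm:A} gives a dichotomy for all holonomic sequences of algebraic numbers: the rank of the first $N$ terms is bounded, or it is at least a power of $N$. The exponent $1/(r+2)$ is probably not optimal. Theorem~\ref{thm:sep} has the exponent of Conjecture~\ref{conj}, but it counts primes rather than independent terms, it requires separated roots, and it loses a factor $N^{o(1)}$. Corollary~\ref{cor:P} concerns almost all indices and gives no information about an individual term.

\paragraph{Possible extensions.}
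Section~\ref{sec:sep} uses separation of the roots only through Lemma~\ref{lem:perron}. Theorem~\ref{thm:sep} therefore holds for any recurrence whose nonzero solutions have a bounded number of zeros. For general recurrences, such a bound on suitable residue classes would be a uniform Skolem--Mahler--Lech theorem; see \cite{BBY} for that problem. B\'ezivin's theorem also applies over every field of characteristic zero, and to sequences whose terms are sums of boundedly many elements of a finitely generated group. We have not obtained quantitative forms of these two statements.

\end{document}
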